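\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\Tr}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{A Short Proof of Bulk Universality for Weakly Non-Hermitian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Osman's theorem that the bulk correlation functions of weakly non-Hermitian Gauss-divisible matrices converge, locally uniformly, to those of Fyodorov, Khoruzhenko and Sommers. The whole range $N^{-1+2\epsilon}\leq t\leq N^{-\epsilon}$ for the variance of the Gaussian component is covered. The proof needs no local laws for minors and uses products of at most four resolvents. Universality for Wigner matrices with a smooth density is then deduced without a multi-resolvent local law.
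\end{abstract}

\section{Introduction}
When a chaotic quantum system is weakly coupled to its surroundings, its energy levels move off the real axis by an amount comparable with their spacing. The Gaussian model for such a spectrum is $N^{-1/2}(\Gamma_{1}+i\sqrt{\tau_{N}}\Gamma_{2})$, where $\Gamma_{1},\Gamma_{2}$ are independent $N\times N$ GUE matrices with entries of variance one and $\tau_{N}$ is of order $N^{-1}$. Fyodorov, Khoruzhenko and Sommers \cite{FKS1,FKS2} discovered that its rescaled bulk correlation functions tend to
\begin{align}
    \rho^{(k)}_{\tau}(\mbf{z})=\det\left[K_{\tau}(z_{j},z_{l})\right]_{j,l=1}^{k},\qquad K_{\tau}(z,w)=\frac{e^{-\frac{(\Im z)^{2}+(\Im w)^{2}}{4\tau}}}{(2\pi)^{3/2}\tau^{1/2}}\int_{-1}^{1}e^{-2\tau\lambda^{2}-i\lambda(z-\bar{w})}d\lambda,
\end{align}
and they conjectured that this limit is universal. Akemann, Cikovic and Venker \cite{ACV} proved the Gaussian limit rigorously and extended it to ensembles with a trace constraint. Osman \cite{Osman} proved universality for Gauss-divisible matrices and, as a consequence, for Wigner matrices with a smooth density. We know of no other proof of these two theorems.

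The argument of \cite{Osman}, like that of Maltsev and Osman \cite{MO}, writes the $k$-point function as an integral over $k$ Schur vectors. These are integrated one at a time. Each step compresses the matrix to a random hyperplane, and a collection of multi-resolvent estimates must be carried over to the compression on an event of high probability.

Here we start from the same partial Schur decomposition and the same duality for characteristic polynomials, and we also use Laplace's method, but there is no induction. The simplification has four sources.
\begin{enumerate}
\item The anti-Hermitian part $B$ is controlled through the single matrix $D=|G|^{1/2}B|G|^{1/2}$, where $G$ is the resolvent of the Hermitian part at the saddle point. Unlike $GB$, this matrix has small norm, so every expansion can be stopped at second order.
\item The moment of characteristic polynomials is evaluated with an additive error, uniformly over \emph{all} choices of Schur vectors. No exceptional set has to be removed and no resolvent of a minor is estimated.
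\item All $k$ Schur vectors are integrated together, in one Gaussian integral. Its tails are handled by an explicit contour, the hyperbola $(\Im\zeta)^{2}=\eta^{2}+(\Re\zeta)^{2}/3$, which is a descent contour for every spectrum.
\item It is enough to show that the limit depends only on $\tau$, since the Gaussian case then identifies it. No normalising constants or group integrals have to be computed.
\end{enumerate}
For the deformed Ginibre ensemble, matrix integrals treating all $k$ points together were used by Liu and Zhang \cite{LZ} and Zhang \cite{Zhang}. The hyperbola takes the place of the spectrum-dependent contours familiar from the deformed GUE \cite{Johansson,Shcherbina}.

\paragraph{Notation}
For a matrix $X$, the operator and Hilbert--Schmidt norms are $\|X\|$ and $\|X\|_{2}$. We set $|X|=(X^{*}X)^{1/2}$ and $\Tr{X}=N^{-1}\tr X$, and write $X=\Re X+i\Im X$ with $\Re X,\Im X$ Hermitian. We write $\Delta$ for the Vandermonde determinant, $\phi_{v}$ for the centred normal density of variance $v$, and $\rho^{(k)}_{M}$ for the (continuous) $k$-point function of the eigenvalues of $M$. The integer $k$ is fixed, $\mbf{z}$ ranges over a compact subset of $\mbb{C}^{k}$, $z_{j}=x_{j}+iy_{j}$, $N$ is large and
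\begin{align*}
    \ell:=\log^{2}N.
\end{align*}
The positive constants $c,C$ may depend on $k$, the compact set and the constants in the hypotheses, whereas $c_{k}$ depends on $k$ \emph{only}. All of them may change from line to line.

Let $W_{1},W_{2}$ be Hermitian and let $\tau_{N}\in[0,1]$ satisfy $\tau_{N}=O(N^{-1})$, which is the standing assumption of \cite{Osman}. Put $\mc{G}_{z}=(W_{1}-z)^{-1}$, $\mathring{W}_{2}=W_{2}-\Tr{W_{2}}$ and
\begin{align*}
    m_{N}(z)=\Tr{\mc{G}_{z}},\qquad\beta_{N}(z)=N\tau_{N}\big\langle(\Im(\mc{G}_{z})\mathring{W}_{2})^{2}\big\rangle.
\end{align*}
The class $\mc{W}_{N,\epsilon}$ of \cite{Osman} consists of the pairs $(W_{1},W_{2})$ that obey the bounds below for all spectral parameters in $S_{\epsilon}=\{z:|\Re z|<10,\ N^{-1+\epsilon}\leq|\Im z|\leq10\}$.

\paragraph{C0:} $\|W_{1}\|,\|W_{2}\|\leq C$.

\paragraph{C1:} $|m_{N}(z)|\leq C$. If $|\Re z|<2$, then $|\Im m_{N}(z)|\geq c$ and $|\Im z|\,|m_{N}'(z)|\leq(1-c)|\Im m_{N}(z)|$.

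\paragraph{C2:} $c\leq\beta_{N}(z)\leq C$.

\paragraph{C3:} For $2\leq m\leq4\lceil48/\epsilon\rceil$,
\begin{align*}
    \big|\big\langle\mc{G}_{z}\mathring{W}_{2}\big\rangle\big|\leq\frac{N^{\epsilon/2}}{N|\Im z|^{1/2}},\qquad\Big|\Big\langle\prod_{j=1}^{m}\mc{G}_{z_{j}}\mathring{W}_{2}\Big\rangle\Big|\leq\frac{C}{(\min_{j}|\Im z_{j}|)^{m/2-1}}.
\end{align*}

The first theorem concerns the Gauss-divisible matrix
\begin{align}
    M_{t}=W_{1}+i\sqrt{\tau_{N}}W_{2}+\sqrt{t/N}\,(\Gamma_{1}+i\sqrt{\tau_{N}}\Gamma_{2}).\label{eq:Mt}
\end{align}

\begin{theorem}[{\cite[Theorem 1]{Osman}}]\label{thm1}
Suppose that $0<\epsilon<1/2$, $(W_{1},W_{2})\in\mc{W}_{N,\epsilon}$, $N^{-1+2\epsilon}\leq t\leq N^{-\epsilon}$ and $E\in(-2,2)$. For large $N$, the equation $\lambda=E+tm_{N}(\lambda)$ has exactly one solution $\lambda_{E,t}=u_{E,t}+i\eta_{E,t}$ in the upper half plane. If
\begin{align*}
    \beta_{N}(\lambda_{E,t})+N\tau_{N}\eta_{E,t}\Im m_{N}(\lambda_{E,t})\to\tau_{E}\in(0,\infty),
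\end{align*}
then for every $k$, uniformly on compact subsets of $\mbb{C}^{k}$,
\begin{align*}
    \lim_{N\to\infty}\left(\frac{t}{N\eta_{E,t}}\right)^{2k}\rho^{(k)}_{M_{t}}\left(E+i\sqrt{\tau_{N}}\Tr{W_{2}}+\frac{t\mbf{z}}{N\eta_{E,t}}\right)=\rho^{(k)}_{\tau_{E}}(\mbf{z}).
\end{align*}
\end{theorem}
Our proof does not use C2, and it uses the second bound of C3 only for $m=2$ and $m=4$.

A Wigner matrix with atom density $p$ is a Hermitian matrix $W$ for which the variables $\sqrt{N}W_{ii}$, $\sqrt{2N}\Re W_{ij}$ and $\sqrt{2N}\Im W_{ij}$ ($i<j$) are independent with density $p$.

\begin{theorem}[{\cite[Theorem 2]{Osman}}]\label{thm2}
Fix $k$ and $E\in(-2,2)$. Let $p(x)=e^{-U(x)-x^{2}}$ be a probability density with mean zero and variance one such that
\begin{align}
    U(x)\geq-(1-c)x^{2},\qquad\sum_{j=1}^{8k+18}|U^{(j)}(x)|\leq C(1+x^{2})^{C}.\label{eq:smooth}
\end{align}
Let $W_{1},W_{2}$ be independent Wigner matrices with atom density $p$, and let $\lambda_{i}$ be the eigenvalues of $W_{1}+i\sqrt{\tau_{N}}W_{2}$. Suppose that $(\pi\rho_{sc}(E))^{2}N\tau_{N}\to\tau_{E}\in(0,\infty)$, where $\rho_{sc}$ is the semicircle density. Then, for $f\in C_{c}(\mbb{C}^{k})$,
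\begin{align}
    \lim_{N\to\infty}\mbb{E}\sum_{i_{1},\dots,i_{k}\text{ distinct}}f\Big(\big(N\pi\rho_{sc}(E)(\lambda_{i_{j}}-E)\big)_{j=1}^{k}\Big)=\int_{\mbb{C}^{k}}f(\mbf{z})\rho^{(k)}_{\tau_{E}}(\mbf{z})d\mbf{z}.\label{eq:thm2}
\end{align}
\end{theorem}
In \cite{Osman} the factor $\pi\rho_{sc}(E)$ in the definition of $\tau_{E}$ is printed without the square. The square is what Theorem \ref{thm1} yields; see Section \ref{sec:wigner}.

\section{Preliminaries}
This section contains exact identities, together with the Gaussian limit. The identities are known, but we include their short proofs. We use freely the expansion
\begin{align}
    \det(1+X)=\exp\left\{\tr X-\tfrac{1}{2}\tr X^{2}+O\left(\|X\|\|X\|_{2}^{2}\right)\right\},\qquad\|X\|\leq\tfrac12.\label{eq:det}
\end{align}

A \emph{frame} is a matrix $V=(v_{1},\dots,v_{k})\in\mbb{C}^{N\times k}$ with $V^{*}V=1$. We complete it to a unitary matrix $(V,V_{\perp})$ and write $X^{V}=V_{\perp}^{*}XV_{\perp}$. For invertible $X$, Jacobi's identity reads
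\begin{align}
    \det X^{V}=\det X\,\det(V^{*}X^{-1}V).\label{eq:jacobi}
\end{align}
Let $\mu$ be the measure on frames under which each $v_{j}$ is integrated against one half of the surface measure on the unit sphere of $\{v_{1},\dots,v_{j-1}\}^{\perp}$. In the polar coordinates $V\Sigma^{1/2}$, Lebesgue measure on $\mbb{C}^{N\times k}$ is $c_{k}(\det\Sigma)^{N-k}d\Sigma\,\mu(dV)$. Part (a) of the next lemma appears in \cite{MO}.

\begin{lemma}\label{lem:frames}
(a) Let $f$ be continuous and integrable on $\mbb{C}^{N\times k}$. For $k\times k$ Hermitian $P$, let $\hat{f}(P)=\int e^{-i\tr P(V^{*}V-1)}f(V)dV$. If $\hat{f}$ is integrable, then $\int f\,d\mu=c_{k}\int\hat{f}(P)dP$.

(b) If $\mc{Q}$ is a positive definite Hermitian form on $\mbb{C}^{N\times k}$, then
\begin{align*}
    \int e^{-\mc{Q}(V)}\mu(dV)\leq c_{k}(1+\|\mc{Q}\|)^{k^{2}}\int_{\mbb{C}^{N\times k}}e^{-\mc{Q}(V)}dV.
\end{align*}
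\end{lemma}
\begin{proof}
Part (a) is Fourier inversion at $\Sigma=1$ for the function $1_{\Sigma>0}(\det\Sigma)^{N-k}\int f(V\Sigma^{1/2})\mu(dV)$. For (b), restrict the right hand side to $0\leq\Sigma-1\leq(1+\|\mc{Q}\|)^{-1}$. There $\det\Sigma\geq1$ and $\mc{Q}(V\Sigma^{1/2})\leq\mc{Q}(V)+c_{k}$.
\end{proof}

For $\kappa\in(0,1)$, and in any dimension, put
\begin{align}
    \Gamma=\sqrt{\frac{1+\kappa}{2}}\,\Gamma_{1}+i\sqrt{\frac{1-\kappa}{2}}\,\Gamma_{2},\qquad\delta=\frac{1-\kappa}{2\kappa}.\label{eq:Gamma}
\end{align}
The law of $\Gamma$ is invariant under unitary conjugation. Its entries on and below the diagonal are independent. Those below have density $\pi^{-1}e^{-|w|^{2}}$, and those on the diagonal have density $g(x+iy)=\phi_{(1+\kappa)/2}(x)\phi_{(1-\kappa)/2}(y)$. The following formula comes from the partial Schur decomposition \cite{EKS,FK,MO}.

\begin{lemma}\label{lem:schur}
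For any $N\times N$ matrix $A$, with $a=V^{*}AV$,
\begin{align*}
    \rho^{(k)}_{A+\Gamma}(\mbf{w})=\frac{c_{k}|\Delta(\mbf{w})|^{2}}{\pi^{Nk}}\int e^{-\|AV\|_{2}^{2}+\sum_{l\leq j}|a_{lj}|^{2}}\prod_{j=1}^{k}g(w_{j}-a_{jj})\ \mbb{E}\prod_{j=1}^{k}\left|\det(A^{V}+\Gamma-w_{j})\right|^{2}\mu(dV).
\end{align*}
\end{lemma}
\begin{proof}
A matrix with a marked eigenline near $\mbb{C}e_{1}$ can be written as
\begin{align*}
    M=e^{\Xi}\begin{pmatrix}w&b^{*}\\0&M'\end{pmatrix}e^{-\Xi},\qquad\Xi=\begin{pmatrix}0&-\xi^{*}\\\xi&0\end{pmatrix}.
\end{align*}
At $\xi=0$ the lower left block of $dM$ is $(w-M')d\xi$, and the other blocks are $dw,db^{*},dM'$ modulo $d\xi$. By unitary invariance, the Jacobian is therefore $|\det(M'-w)|^{2}$ everywhere, if lines carry $(2\pi)^{-1}$ times the surface measure of the sphere.

Repeating this $k$ times parametrises matrices with $k$ marked eigenvalues. The measure on frames is $\pi^{-k}\mu$ and the Jacobian is $|\Delta(\mbf{w})|^{2}\prod_{j}|\det(M^{V}-w_{j})|^{2}$. In the basis $(V,V_{\perp})$, integrate the density of $A+\Gamma$ over the entries above the diagonal in the first $k$ rows. This leaves the law of $M^{V}$, multiplied by the density of the entries on and below the diagonal in the first $k$ columns. These entries take the values $w_{j}$ and $0$ respectively, which gives the formula.
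\end{proof}

Next comes the duality for characteristic polynomials; see \cite{AV} for $A=0$ and \cite{Osman} in general. We prove it with the heat operator, in the spirit of \cite{Grela,LZ}. Let $L=\diag(1_{k},-1_{k})$. For a $2k\times2k$ matrix $Q$, let $Q_{d}=\frac12(Q+LQL)$ be its block diagonal part, and put
\begin{align*}
    A[Q]=1_{2k}\otimes\Re A+iL\otimes\Im A-iQ\otimes1.
\end{align*}

\begin{lemma}\label{lem:duality}
For any square matrix $A$, with $Q$ running over $2k\times2k$ Hermitian matrices,
\begin{align*}
    \mbb{E}\prod_{j=1}^{k}|\det(A+\Gamma-\kappa w_{j})|^{2}=\frac{c_{k}e^{\kappa\sum_{j}\Re(w_{j}^{2})}}{\kappa^{k^{2}}}\int e^{-\frac{1}{2}\tr Q^{2}-\delta\tr Q_{d}^{2}-i\tr Q\diag(\mbf{w},\bar{\mbf{w}})}\det A[Q]\,dQ.
\end{align*}
\end{lemma}
\begin{proof}
For a centred Gaussian matrix $X$,
\begin{align*}
    \mbb{E}\det(M+X)=\exp\Big\{\tfrac12\sum_{p,q,r,s}\mbb{E}[X_{pq}X_{rs}]\,\partial_{pq}\partial_{rs}\Big\}\det M.
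\end{align*}
Since $\partial_{pq}\partial_{rs}\det=-\partial_{ps}\partial_{rq}\det$, we may replace $X$ by any centred Gaussian $X'$ with $\mbb{E}[X'_{ps}X'_{rq}]=-\mbb{E}[X_{pq}X_{rs}]$.

Take $X=\diag(1_{k}\otimes\Gamma,1_{k}\otimes\Gamma^{*})$. Its only non-zero covariances are $\mbb{E}[X_{ai,aj}X_{bj,bi}]=\kappa_{ab}$, where $\kappa_{ab}=\kappa$ if $L_{aa}=L_{bb}$ and $\kappa_{ab}=1$ otherwise. We may thus take $X'=-iQ\otimes1$, with $Q$ Hermitian and $\mbb{E}|Q_{ab}|^{2}=\kappa_{ab}$. This $Q$ has density $c_{k}\kappa^{-k^{2}}e^{-\frac12\tr Q^{2}-\delta\tr Q_{d}^{2}}$. Finally, shift the contours of its diagonal entries by $Q\mapsto Q+i\kappa\diag(\mbf{w},\bar{\mbf{w}})$.
\end{proof}

The only asymptotic result quoted in the proof of Theorem \ref{thm1} is the limit for the exactly solvable Gaussian ensemble at the origin. It is \cite[Theorem 3(b)]{ACV}, with $\gamma=0$, $X=0$ and $\alpha=2\sqrt{\tau}/\pi$ in the notation of that paper.

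\begin{lemma}[\cite{FKS1,ACV}]\label{lem:gaussian}
If $\tau>0$ and $\kappa=1-2\tau/N$, then $N^{-k}\rho^{(k)}_{\Gamma}(\mbf{z}/\sqrt{N})\to\rho^{(k)}_{\tau}(\mbf{z})$ uniformly on compact sets.
\end{lemma}

\section{Properties of $\mc{W}_{N,\epsilon}$}\label{sec:properties}
We work in units in which the Gaussian component is $\Gamma$ and the saddle point is $i\eta$. Let $A=W+iB$ with $W,B$ Hermitian, let $\eta>0$ and $\kappa\in(0,1)$, and let $\delta$ be as in \eqref{eq:Gamma}. Define
\begin{gather*}
    G_{\zeta}=(W-\zeta)^{-1},\qquad G=G_{i\eta},\qquad D=|G|^{1/2}B|G|^{1/2},\qquad x_{0}=-\Re\tr G,\\
    \alpha=\tr(\Re(G)B)^{2},\qquad\beta=\tr(\Im(G)B)^{2},\qquad\gamma=\tr(G\Im G),\qquad\tau=\beta+\delta\eta^{2}.
\end{gather*}
We call $(A,\eta,\kappa)$ \emph{regular} if
\begin{gather}
    \eta\geq N^{c},\qquad\|A\|\leq N^{C},\qquad\delta\geq N^{-C},\tag{H0}\label{H0}\\
    \tr|G|^{2}=1+O(\eta^{-2}),\qquad\Im\gamma=\tr(\Im G)^{2}\geq c,\tag{H1}\label{H1}\\
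    c\leq\tau\leq C,\tag{H2}\label{H2}\\
    \|D\|_{2}\leq C\log N,\qquad\|D\|+|\tr GB|+|\tr G^{2}B|\leq CN^{-c}.\tag{H3}\label{H3}
\end{gather}
These conditions imply $\eta\leq C\sqrt{N}$, $c\leq|\gamma|\leq C$, $|\alpha|\leq C\ell$, $0\leq\beta\leq C$ and $\delta\eta^{2}\leq C$. Since $\Im G=\eta|G|^{2}$, they also give
\begin{align}
    \tr G=-x_{0}+i\eta+O(\eta^{-1}),\qquad\tr G^{2}=1+2i\gamma+O(\eta^{-2}).\label{eq:trG}
\end{align}

To bring $M_{t}$ into these units, choose $b\in\mbb{R}$, let $\sigma=\sqrt{N/(t(1+\tau_{N}))}$ and set
\begin{align}
    W=\sigma(W_{1}-u_{E,t}),\qquad B=\sigma\sqrt{\tau_{N}}(W_{2}-b),\qquad\eta=\sigma\eta_{E,t},\qquad\kappa=\frac{1-\tau_{N}}{1+\tau_{N}}.\label{eq:scaling}
\end{align}
Then $\sigma(M_{t}-u_{E,t}-i\sqrt{\tau_{N}}b)=A+\Gamma$ and $\delta=\tau_{N}/(1-\tau_{N})$. The equation for $\lambda_{E,t}$ gives
\begin{align}
    x_{0}=(1+\tau_{N})\sigma(E-u_{E,t}),\quad\tr|G|^{2}=1+\tau_{N},\quad\Im\gamma=\frac{1+\tau_{N}}{2}\big(1-t\Re m_{N}'(\lambda_{E,t})\big).\label{eq:dictionary}
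\end{align}

\begin{lemma}\label{lem:regular}
In the setting of Theorem \ref{thm1}, $\lambda_{E,t}$ exists, is unique and satisfies
\begin{align}
    |u_{E,t}-E|\leq Ct,\qquad ct\leq\eta_{E,t}\leq Ct.\label{eq:box}
\end{align}
With $b=\Tr{W_{2}}$, the triple defined by \eqref{eq:scaling} is regular and $\tau\to\tau_{E}$.
\end{lemma}
\begin{proof}
By C1, the map $\lambda\mapsto E+tm_{N}(\lambda)$ sends the rectangle \eqref{eq:box} into itself, so it has a fixed point by Brouwer's theorem. Two distinct fixed points $\lambda,\lambda'$ in the upper half plane would satisfy $\langle|\mc{G}_{\lambda}|^{2}\rangle=\langle|\mc{G}_{\lambda'}|^{2}\rangle=\langle\mc{G}_{\lambda}\mc{G}_{\lambda'}\rangle=1/t$. This forces $\mc{G}_{\lambda}=\mc{G}_{\lambda'}^{*}$, which is impossible.

Write $\lambda=\lambda_{E,t}$. We have $\beta=\beta_{N}(\lambda)$ and $\delta\eta^{2}=N\tau_{N}\eta_{E,t}\Im m_{N}(\lambda)/(1-\tau_{N}^{2})$. Hence $\tau\to\tau_{E}$ and \eqref{H2} holds. Since $\tau\leq CN\tau_{N}$ by C3, we get $\tau_{N}\geq c/N$. Together with $\eta^{2}\geq cNt$ and C0, this gives \eqref{H0}. Condition \eqref{H1} follows from \eqref{eq:dictionary}, because $t|m_{N}'(\lambda)|\leq1-c$ by C1.

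By C3, $|\tr G_{\zeta}B|\leq CN^{\epsilon/2}/\sqrt{Nt}\leq CN^{-\epsilon/2}$ for $|\zeta-i\eta|\leq\eta/2$. Cauchy's estimate then bounds $\tr G^{2}B$. To estimate $D$, we use
\begin{align}
    |\mc{G}_{\lambda}|\leq C\Sigma,\qquad\Sigma:=\sum_{j\geq0:\ 2^{j}\eta_{E,t}\leq1}\Im\mc{G}_{u_{E,t}+i2^{j}\eta_{E,t}}.\label{eq:dyadic}
\end{align}
This is checked on each eigenvalue $x$ of $W_{1}$ by keeping the term in which $2^{j}\eta_{E,t}$ is comparable with $|x-\lambda|$. The sum has $O(\log N)$ terms, so for $m=2,4$ condition C3 gives
\begin{align*}
    \tr D^{m}\leq C\tau_{N}^{m/2}\tr(\Sigma\mathring{W}_{2})^{m}\leq C(\log N)^{m}(Nt)^{1-m/2}.
\end{align*}
Since $\|D\|^{4}\leq\tr D^{4}$, this completes the proof of \eqref{H3}.
\end{proof}

From here to the end of Section \ref{sec:nu}, $(A,\eta,\kappa)$ is an arbitrary regular triple. Call $\zeta$ \emph{admissible} if $\Im\zeta>0$ and $|G_{\zeta}|\leq2|G|$. This is the case, for example, if $|\zeta-i\eta|\leq\eta/2$.

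\begin{lemma}\label{lem:pert}
If $\zeta$ is admissible, then $F_{\zeta}=(A-\zeta)^{-1}$ exists. For admissible $\zeta,\zeta'$, put $X_{\zeta\zeta'}=\sqrt{\Im\zeta\Im\zeta'}\,F_{\zeta}^{*}BF_{\zeta'}$. Then
\begin{gather}
    |\tr G_{\zeta}B|\leq CN^{-c}(1+|\zeta-i\eta|^{2}),\label{eq:p1}\\
    \log|\det(1+iG_{\zeta}B)|^{2}=-2\Im\tr G_{\zeta}B+\Re\tr(G_{\zeta}B)^{2}+O(N^{-c}),\label{eq:p2}\\
    \tr X_{\zeta\zeta}=\Im\tr G_{\zeta}B+2\tr(\Im(G_{\zeta})B)^{2}+O(N^{-c}),\label{eq:p3}\\
    \|X_{\zeta\zeta'}\|\leq CN^{-c},\qquad\|X_{\zeta\zeta'}\|_{2}\leq C\log N.\label{eq:p4}
\end{gather}
The two traces above that are quadratic in $B$ are $O(\ell)$.
\end{lemma}
\begin{proof}
With $d=\zeta-i\eta$ we have $G_{\zeta}=G+dG^{2}+d^{2}G^{2}G_{\zeta}$. Moreover $|\tr G^{2}G_{\zeta}B|\leq\|GG_{\zeta}\|_{2}\|D\|_{2}\leq C\eta^{-1}\log N$. Thus \eqref{eq:p1} follows from \eqref{H3}.

Write $G_{\zeta}=\Pi\Theta\Pi$ with $\Pi=|G_{\zeta}|^{1/2}$ and $\Theta$ unitary, and let $\Pi'=|G_{\zeta'}|^{1/2}$. By admissibility, both norms of $\Pi B\Pi'$ are at most twice those of $D$. In particular this holds for $D_{\zeta}=\Pi B\Pi$, and so
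\begin{align}
    F_{\zeta}=\Pi(1+i\Theta D_{\zeta})^{-1}\Theta\Pi,\qquad\|\Pi\|^{2}\leq1/\Im\zeta.\label{eq:F}
\end{align}
This proves \eqref{eq:p4} and the last sentence of the lemma. Applying \eqref{eq:det} to $i\Theta D_{\zeta}$ gives \eqref{eq:p2}.

For \eqref{eq:p3}, expand the inverse in \eqref{eq:F} as a geometric series. The terms of $\tr X_{\zeta\zeta}$ with at least three factors $D_{\zeta}$ sum to $O(\|D\|\|D\|_{2}^{2})$. The remaining terms are
\begin{align*}
    \Im\zeta\,\tr G_{\zeta}^{*}\big(B-iBG_{\zeta}B+iBG_{\zeta}^{*}B\big)G_{\zeta}=\tr\Im(G_{\zeta})B+2\tr(\Im(G_{\zeta})B)^{2}.
\end{align*}
\end{proof}

Write $F=F_{i\eta}$. Four quadratic forms will appear in the integral over frames, with matrices
\begin{align*}
    X_{1}=F^{*}WF,\qquad X_{2}=\eta F^{*}F,\qquad X_{3}=\eta F^{*}BF,\qquad X_{4}=\eta F^{*}GF.
\end{align*}

\begin{lemma}\label{lem:forms}
We have $\|X_{a}\|\leq CN^{-c}$ for all $a$, and $\|X_{4}\|_{2}\leq CN^{-c}$. Up to errors $O(N^{-c})$,
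\begin{align*}
    (\tr X_{a})_{a=1}^{4}=(-x_{0},\,\eta,\,2\beta,\,\gamma),\qquad(\tr X_{a}X_{b})_{a,b=1}^{3}=\begin{pmatrix}1-\Im\gamma&\Re\gamma&0\\\Re\gamma&\Im\gamma&0\\0&0&\beta\end{pmatrix}.
\end{align*}
\end{lemma}
\begin{proof}
From \eqref{eq:F} we read off $\|F\|\leq2/\eta$ and
\begin{gather*}
    \|F-G\|_{2}\leq C\|D\|_{2}/\eta,\qquad\tr(F-G)=-i\tr G^{2}B+O(\|D\|_{2}^{2}/\eta),\\
    \|X_{3}-\eta G^{*}BG\|_{2}\leq C\|D\|\|D\|_{2}.
\end{gather*}
All of these quantities are $O(N^{-c})$. The norm and trace of $X_{3}$ are given by Lemma \ref{lem:pert}. The real and imaginary parts of $F^{*}(A-i\eta)F=F^{*}$ are
\begin{align*}
    X_{1}=\Re F,\qquad X_{2}=\Im F+X_{3}/\eta.
\end{align*}
With \eqref{eq:trG}, this gives the norms and traces of $X_{1}$ and $X_{2}$. It also shows that $X_{1},X_{2},X_{3}$ are within $O(N^{-c})$ of $\Re G,\Im G,\eta G^{*}BG$ in Hilbert--Schmidt norm. The latter matrices have the stated inner products; for the zero entries, use
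\begin{align*}
    2i\tr(\eta G^{*}BG\cdot G)=\tr G^{2}B-\eta^{-1}\Im\tr GB=O(N^{-c}).
\end{align*}
Finally, $\|\eta G\|\leq1$ and $\|F\|_{2}\leq C$. Hence $\|X_{4}\|_{2}\leq C/\eta$ and $\tr X_{4}=\eta\tr G^{*}GG+O(\|F-G\|_{2})=\gamma+O(N^{-c})$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
Both theorems are consequences of the following statement.

\begin{proposition}\label{prop}
If $(A,\eta,\kappa)$ is regular, then, uniformly on compact sets,
\begin{align*}
    \widetilde{\rho}(\mbf{z}):=\left(\frac{\kappa}{\eta}\right)^{2k}\rho^{(k)}_{A+\Gamma}\left(\kappa\Big(x_{0}+\frac{\mbf{z}}{\eta}\Big)\right)=\rho^{(k)}_{\tau}(\mbf{z})+O(N^{-c}).
\end{align*}
\end{proposition}

We first put $\widetilde{\rho}$ into a convenient form. The terms in Lemma \ref{lem:schur} that are quadratic in $a$ are handled by two Gaussian identities, valid for $a,w\in\mbb{C}$:
\begin{align*}
    e^{|a|^{2}}&=\frac{1}{\pi}\int_{\mbb{C}}e^{-|s|^{2}+2\Re(\bar{s}a)}d^{2}s,\\
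    e^{|a|^{2}}g(\kappa w-a)&=\frac{e^{-\kappa\Re(w^{2})}}{\pi\kappa}\,\phi_{\delta}(\Im a-\Im w)\int_{\mbb{R}}e^{-2(1+\delta)s^{2}+2s\Re(a+w)}ds.
\end{align*}
Apply the first to $a_{lj}$ for $l<j$, and the second to $a_{jj}$ with $w_{j}=x_{0}+z_{j}/\eta$. Collect the integration variables into an upper triangular matrix $T$ with real diagonal, and put
\begin{align*}
    S=\Re T,\qquad R=\Im T,\qquad\psi(T)=-2\tr S^{2}+2x_{0}\tr S+2\sum_{j}\Big(\frac{x_{j}T_{jj}}{\eta}-\delta T_{jj}^{2}\Big).
\end{align*}
The map $T\mapsto S$ is a linear bijection onto the Hermitian matrices, and $\|R\|_{2}\leq\|S\|_{2}$.

The factors $e^{-\kappa\Re(w_{j}^{2})}$ cancel against those of Lemma \ref{lem:duality}. We obtain the exact formula
\begin{align}
    \widetilde{\rho}(\mbf{z})=c_{k}|\Delta(\mbf{z})|^{2}\int\Psi(V)\,\nu(dV),\label{eq:exact}
\end{align}
where, with $Z=\diag(\mbf{z},\bar{\mbf{z}})$ and the normalisation $\mc{Z}=e^{k(\eta^{2}-\alpha-\beta)}|\det G|^{2k}$,
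\begin{align}
    \Psi(V)&=\mc{Z}\int e^{-\frac12\tr Q^{2}-ix_{0}\tr Q-\delta\tr Q_{d}^{2}-i\tr QZ/\eta}\det A^{V}[Q]\,dQ,\label{eq:Psi}\\
    \nu(dV)&=\frac{\mu(dV)}{\pi^{Nk}\eta^{k^{2}+k}\mc{Z}}\prod_{j=1}^{k}\phi_{\delta}\Big(v_{j}^{*}Bv_{j}-\frac{y_{j}}{\eta}\Big)\int e^{\psi(T)-\|AV\|_{2}^{2}+2\Re\tr T^{*}V^{*}AV}dT.\label{eq:nu}
\end{align}
Note that $\nu$ is a positive measure. The next two lemmas are proved in Sections \ref{sec:Psi} and \ref{sec:nu}, independently of each other. To state them, let
\begin{align*}
    I_{\tau}(\mbf{z})=\int_{U(2k)}e^{-\tau\tr J_{d}^{2}-i\tr JZ}dU,\qquad J=ULU^{*}.
\end{align*}

\begin{lemma}\label{lem:Psi}
Uniformly over all frames $V$,
\begin{align*}
    \Psi(V)=c_{k}|\gamma|^{-k^{2}}\,|\det(\eta V^{*}GV)|^{2k}\,I_{\tau}(\mbf{z})+O(N^{-c}).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:nu}
Let $K$ be a $k\times k$ matrix with $\|K\|\leq1$, and let $\chi(V)=\Re\tr K(\eta V^{*}GV-\gamma)$. Then
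\begin{align*}
    \int e^{\chi}d\nu=c_{k}|\gamma|^{-k^{2}}\prod_{j=1}^{k}\phi_{\tau}(y_{j})+O(N^{-c}).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
The main term in Lemma \ref{lem:nu} does not depend on $K$. Hence $\nu$ has bounded mass and
\begin{align*}
    \int\chi^{2}d\nu\leq\int(e^{\chi}+e^{-\chi}-2)d\nu=O(N^{-c}).
\end{align*}
Letting $K$ run over the matrix units and their multiples by $i$, we find $\int\|\eta V^{*}GV-\gamma\|_{2}^{2}d\nu=O(N^{-c})$. Now $\|\eta V^{*}GV\|\leq1$, and $|\det(\cdot)|^{2k}$ is Lipschitz on bounded sets. When Lemma \ref{lem:Psi} is inserted into \eqref{eq:exact}, we may therefore replace $|\det(\eta V^{*}GV)|^{2k}$ by $|\gamma|^{2k^{2}}$. The powers of $|\gamma|$ cancel, leaving
\begin{align*}
    \widetilde{\rho}(\mbf{z})=\Phi_{\tau}(\mbf{z})+O(N^{-c}),\qquad\Phi_{\tau}(\mbf{z}):=c_{k}|\Delta(\mbf{z})|^{2}I_{\tau}(\mbf{z})\prod_{j=1}^{k}\phi_{\tau}(y_{j}).
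\end{align*}
The function $\Phi$ is continuous in $(\tau,\mbf{z})$ and is the same for all regular triples. To identify it, fix $\tau_{0}>0$ and take $A=0$, $\eta=\sqrt{N}$ and $\kappa=1-2\tau_{0}/N$. This triple is regular, with $x_{0}=0$, $\gamma=i$ and $\tau\to\tau_{0}$. Lemma \ref{lem:gaussian} then shows that $\Phi_{\tau_{0}}=\rho^{(k)}_{\tau_{0}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{eq:dictionary}, the rescaling \eqref{eq:scaling} takes the point $E+i\sqrt{\tau_{N}}b+tz/(N\eta_{E,t})$ to
\begin{align*}
    \frac{x_{0}+z/\eta}{1+\tau_{N}}=\kappa\Big(x_{0}+\frac{z'}{\eta}\Big),\qquad z'=(1+\delta)z+\delta\eta x_{0}.
\end{align*}
Under \eqref{eq:box} we have $|x_{0}|\leq C\eta$ and $\delta\eta^{2}\leq Ct$, so $z'=z+O(t)$. Thus, whenever \eqref{eq:box} holds and the triple \eqref{eq:scaling} is regular, Proposition \ref{prop} gives
\begin{align}
    \left(\frac{t}{N\eta_{E,t}}\right)^{2k}\rho^{(k)}_{M_{t}}\left(E+i\sqrt{\tau_{N}}b+\frac{t\mbf{z}}{N\eta_{E,t}}\right)=\rho^{(k)}_{\tau}(\mbf{z})+O(N^{-c}+t).\label{eq:unscaled}
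\end{align}
Lemma \ref{lem:regular} finishes the proof.
\end{proof}

\section{Analysis of $\Psi$}\label{sec:Psi}
\begin{proof}[Proof of Lemma \ref{lem:Psi}]
Multiplying $A[Q]$ on both sides by $1\otimes|G|^{1/2}$ gives the matrix
\begin{align*}
    Y=Y_{Q}+iL\otimes D,\qquad Y_{Q}:=1\otimes W|G|-iQ\otimes|G|,
\end{align*}
which is invertible for almost every $Q$. Let $\mbf{V}=1_{2k}\otimes|G|^{1/2}V$, so that $\|\mbf{V}\|^{2}\leq1/\eta$. By \eqref{eq:jacobi},
\begin{align}
    \Psi(V)=e^{k(\eta^{2}-\alpha-\beta)}\int e^{-\frac12\tr Q^{2}-ix_{0}\tr Q-\delta\tr Q_{d}^{2}-i\tr QZ/\eta}\,\det Y\,\det(\mbf{V}^{*}Y^{-1}\mbf{V})\,dQ.\label{eq:Psi2}
\end{align}
Write $Q=U\diag(\mbf{q})U^{*}$, so that $dQ=c_{k}\Delta(\mbf{q})^{2}d\mbf{q}\,dU$, and put $\xi_{a}=|q_{a}|-\eta$.

\emph{The region $|\xi|>\ell$.} Let $s_{i}$ be the singular values of $Y$. As $\mbf{V}$ is a contraction with $2k^{2}$ columns, $|\det Y\det(\mbf{V}^{*}Y^{-1}\mbf{V})|$ is at most the product of all but the $2k^{2}$ smallest $s_{i}$. Since $s\leq e^{s-1}$ and $1\leq e\cdot e^{s-1}$ for $s\geq0$,
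\begin{align}
    |\det Y\det(\mbf{V}^{*}Y^{-1}\mbf{V})|\leq Ce^{\sum_{i}(s_{i}-1)}=C\exp\Big\{\frac12\sum_{i}(s_{i}^{2}-1)-\frac12\sum_{i}(s_{i}-1)^{2}\Big\}.\label{eq:sv}
\end{align}
The first sum equals $\|Y\|_{2}^{2}-2kN$. By \eqref{H1} and \eqref{H3}, this is
\begin{align*}
    &(\tr Q^{2}-2k\eta^{2})\tr|G|^{2}-\frac{2\tr LQ}{\eta}\Im\tr GB+2k\|D\|_{2}^{2}=\tr Q^{2}-2k\eta^{2}+O\Big(\ell+\frac{|\xi|^{2}}{\eta^{2}}\Big).
\end{align*}
The second sum is the squared Hilbert--Schmidt distance from $Y$ to the unitary group. The singular values of $Y_{Q}$ are $\sqrt{(x^{2}+q_{a}^{2})/(x^{2}+\eta^{2})}$, where $x$ runs over the eigenvalues of $W$, and
\begin{align*}
    \left|\sqrt{\frac{x^{2}+q_{a}^{2}}{x^{2}+\eta^{2}}}-1\right|\geq\frac{|\xi_{a}|(|q_{a}|+\eta)}{(x^{2}+\eta^{2})\big(1+\max(1,|q_{a}|/\eta)\big)}\geq\frac{|\xi_{a}|}{2}\,\frac{\eta}{x^{2}+\eta^{2}}.
\end{align*}
So $Y_{Q}$ lies at distance at least $\frac12|\xi|\sqrt{\Im\gamma}$ from the unitary group. As $\|Y-Y_{Q}\|_{2}\leq C\log N$, the second sum in \eqref{eq:sv} is at least $c|\xi|^{2}-C\ell$.

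We also have $|\Im\tr QZ|/\eta\leq C(1+|\xi|/\eta)$. The integrand in \eqref{eq:Psi2}, including the prefactor, is therefore bounded by $e^{C\ell-c|\xi|^{2}}$. Since $\Delta(\mbf{q})^{2}\leq(N+|\xi|)^{C}$, the region $|\xi|>\ell$ contributes $O(e^{-c\ell^{2}})$.

\emph{The region $|\xi|\leq\ell$.} Let $J=U\diag(\operatorname{sgn}\mbf{q})U^{*}$, and let $n_{\pm}$ be the numbers of positive and negative $q_{a}$. We estimate the factors of \eqref{eq:Psi2} in turn, using $\det Y_{Q}=\prod_{a}\det((W-iq_{a})|G|)$. For $q_{a}=\eta+\xi_{a}$, apply \eqref{eq:det} to $-i\xi_{a}G$ and use \eqref{eq:trG} to get
\begin{align*}
    e^{\frac12(\eta^{2}-q_{a}^{2})-ix_{0}q_{a}}\det\big((W-iq_{a})|G|\big)=\omega\,e^{i\gamma\xi_{a}^{2}+O(N^{-c})},\qquad\omega:=e^{-ix_{0}\eta}\frac{|\det G|}{\det G}.
\end{align*}
For $q_{a}<0$ we get the complex conjugate.

The matrix $Y_{\eta J}$ is unitary. Both $Y$ and $Y_{Q}$ are within $O(N^{-c})$ of it in operator norm, and
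\begin{align*}
    (1\otimes|G|^{1/2})Y_{\eta J}^{-1}(1\otimes|G|^{1/2})=1\otimes\Re G+iJ\otimes\Im G=:\mbf{G}.
\end{align*}
In an eigenbasis of $J$, $\mbf{G}$ has $n_{+}$ blocks $G$ and $n_{-}$ blocks $G^{*}$. With $d=\det(\eta V^{*}GV)$, so that $|d|\leq1$, it follows that
\begin{align*}
    \eta^{2k^{2}}\det(\mbf{V}^{*}Y^{-1}\mbf{V})=d^{n_{+}}\bar{d}^{\,n_{-}}+O(N^{-c}).
\end{align*}
Next, $\tr Y_{Q}^{-1}(L\otimes D)=\sum_{a}(U^{*}LU)_{aa}\tr G_{iq_{a}}B=O(N^{-c})$, by \eqref{eq:p1} and its complex conjugate. Hence \eqref{eq:det} and the identity $\tr(JL)^{2}=2\tr J_{d}^{2}-2k$ give
\begin{align*}
    \frac{\det Y}{\det Y_{Q}}&=\exp\Big\{\tfrac12\tr\big(\mbf{G}(L\otimes B)\big)^{2}+O(N^{-c})\Big\}\\
    &=\exp\Big\{k(\alpha+\beta)-\beta\tr J_{d}^{2}+i(n_{+}-n_{-})\tr\big(\Re(G)B\Im(G)B\big)+O(N^{-c})\Big\},
\end{align*}
where the last trace is real. Finally, let $\xi^{\pm}$ collect the $\xi_{a}$ with $\pm q_{a}>0$. Then
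\begin{align*}
    \delta\tr Q_{d}^{2}+i\tr QZ/\eta&=\delta\eta^{2}\tr J_{d}^{2}+i\tr JZ+O(N^{-c}),\\
    \Delta(\mbf{q})^{2}&=(2\eta)^{2n_{+}n_{-}}\Delta(\xi^{+})^{2}\Delta(\xi^{-})^{2}\big(1+O(N^{-c})\big).
\end{align*}

Multiplying these estimates, we see that each pattern of signs contributes $O(\eta^{2n_{+}n_{-}-2k^{2}})$. This is $O(\eta^{-2})$ unless $n_{+}=n_{-}=k$. Each of the remaining patterns contributes
\begin{align*}
    c_{k}|d|^{2k}I_{\tau}(\mbf{z})\left|\int_{\mbb{R}^{k}}\Delta(\xi)^{2}e^{i\gamma|\xi|^{2}}d\xi\right|^{2}+O(N^{-c}).
\end{align*}
By scaling and analytic continuation in $\gamma$, the integral equals $c_{k}(-i\gamma)^{-k^{2}/2}$.
\end{proof}

\section{Analysis of $\nu$}\label{sec:nu}
We begin with the descent property of the hyperbola. It holds for each eigenvalue of $W$ separately.

\begin{lemma}\label{lem:hyperbola}
For real $x,s$, let $d_{s}=(x-s)^{2}+\eta^{2}+s^{2}/3$. Then $d_{s}\geq d_{0}/4$ and
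\begin{align*}
    \varphi_{x}(s):=\frac{2xs+\frac23s^{2}}{d_{0}}+\log\frac{d_{s}}{d_{0}}\geq\frac{\eta^{2}s^{2}}{4d_{0}^{2}}.
\end{align*}
\end{lemma}
\begin{proof}
The first claim follows from $d_{s}=\frac43(s-\frac34x)^{2}+\frac14x^{2}+\eta^{2}$. For the second, note that $\varphi_{x}(0)=0$ and $d_{s}\leq d_{0}(2\eta^{2}+\frac73s^{2})/\eta^{2}$. Differentiating, we find
\begin{align*}
    \frac{\varphi_{x}'(s)}{s}=\frac{4\eta^{2}+\frac{16}{9}s^{2}}{d_{0}d_{s}}\geq\frac{\eta^{2}}{2d_{0}^{2}}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nu}]
Exchange the order of integration in \eqref{eq:nu} to write $\int e^{\chi}d\nu=\int n(T)dT$ with $n(T)\geq0$.

\emph{The region $\|S\|_{2}>\ell$.} Let $\theta=\Im\gamma/(8k)$ and
\begin{align*}
    H=\big(\eta^{2}+S^{2}/3+\theta\|S\|_{2}^{2}\big)^{1/2},\qquad\mc{Q}(V)=\|AV-V(S+iH)\|_{2}^{2}+2\tr(H-R)V^{*}BV.
\end{align*}
For every frame $V$ we have
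\begin{align}
    -\|AV\|_{2}^{2}+2\Re\tr T^{*}V^{*}AV=\tr(S^{2}+H^{2})-\mc{Q}(V).\label{eq:complete}
\end{align}
Let $\zeta_{j}$ be the eigenvalues of the normal matrix $S+iH$, and let $s_{j}=\Re\zeta_{j}$. By the first claim of Lemma \ref{lem:hyperbola}, the $\zeta_{j}$ are admissible. They satisfy $|\zeta_{j}-i\eta|\leq C\|S\|_{2}$. Thanks to the term containing $\theta$, we also have $\|H-R\|\leq C\min_{j}\Im\zeta_{j}$.

Now regard $\mc{Q}$ as a form on $\mbb{C}^{N\times k}$. Multiply $V$ on the right by a unitary matrix that diagonalises $S$, and then substitute $v_{j}=F_{\zeta_{j}}h_{j}$. The form becomes $\|h\|_{2}^{2}+\langle h,Xh\rangle$, where the $(j,l)$ block of $X$ is a bounded multiple of $X_{\zeta_{j}\zeta_{l}}$. By Lemma \ref{lem:pert} and \eqref{eq:det}, $\mc{Q}$ is positive definite and
\begin{align*}
    \frac{1}{\pi^{Nk}}\int e^{-\mc{Q}(V)}dV=\frac{\prod_{j}|\det F_{\zeta_{j}}|^{2}}{\det(1+X)}\leq e^{C\ell+CN^{-c}\|S\|_{2}^{2}}\prod_{j=1}^{k}|\det G_{\zeta_{j}}|^{2}.
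\end{align*}
The right hand side only increases if each $(\Im\zeta_{j})^{2}$ is lowered to $\eta^{2}+s_{j}^{2}/3$.

We combine this with \eqref{eq:complete} and Lemma \ref{lem:frames}(b). On frames $\chi$ is bounded, and \eqref{H0} gives $\phi_{\delta}\leq N^{C}$ and $\|\mc{Q}\|\leq(N+\|S\|_{2})^{C}$. Therefore
\begin{align*}
    \log n(T)\leq C\ell+(k\theta+CN^{-c})\|S\|_{2}^{2}-\sum_{j=1}^{k}\left[\frac23s_{j}^{2}-2x_{0}s_{j}+\tr\log\frac{(W-s_{j})^{2}+\eta^{2}+s_{j}^{2}/3}{W^{2}+\eta^{2}}\right].
\end{align*}
By \eqref{H1} and the definition of $x_{0}$, the bracket equals $\sum_{x}\varphi_{x}(s_{j})+O(s_{j}^{2}/\eta^{2})$, the sum running over the eigenvalues of $W$. By Lemma \ref{lem:hyperbola}, this sum is at least $\frac14s_{j}^{2}\Im\gamma=2k\theta s_{j}^{2}$. Hence $n(T)\leq e^{C\ell-c\|S\|_{2}^{2}}$, and the region $\|S\|_{2}>\ell$ contributes $O(e^{-c\ell^{2}})$.

\emph{The region $\|S\|_{2}\leq\ell$.} On frames,
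\begin{align*}
    \|AV\|_{2}^{2}=\|(A-i\eta)V\|_{2}^{2}+2\eta\tr V^{*}BV-k\eta^{2},
\end{align*}
and we use the right hand side to extend the integrand to $\mbb{C}^{N\times k}$. Apply Lemma \ref{lem:frames}(a) with $\eta P$ in place of $P$, insert
\begin{align*}
    \phi_{\delta}\Big(v_{j}^{*}Bv_{j}-\frac{y_{j}}{\eta}\Big)=\frac{\eta}{2\pi}\int_{\mbb{R}}e^{-\frac12\delta\eta^{2}r_{j}^{2}+ir_{j}(y_{j}-\eta v_{j}^{*}Bv_{j})}dr_{j},
\end{align*}
and substitute $V=Fh$. The integrability required by the lemma is supplied by \eqref{eq:decay} below.

The integral over $h\in\mbb{C}^{N\times k}$ is Gaussian. In the rest of this proof, $M\otimes X$ denotes the operator $h\mapsto XhM$. Put
\begin{align*}
    X'=-2S\otimes X_{1}+2(1-R/\eta)\otimes X_{3}-\Re(K\otimes X_{4}),\qquad X''=P\otimes X_{2}+\diag(\mbf{r})\otimes X_{3}.
\end{align*}
These operators are Hermitian, and $\|X'\|\leq CN^{-c}$. By \eqref{eq:p2}, $e^{k\eta^{2}}|\det F|^{2k}/\mc{Z}=e^{2k\beta+O(N^{-c})}$. Thus
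\begin{align*}
    n(T)&=c_{k}\big(1+O(N^{-c})\big)\int\mc{I}(P,\mbf{r})\,dP\,d\mbf{r},\\
    \mc{I}(P,\mbf{r})&:=\frac{\exp\left\{2k\beta+\psi(T)-\Re(\gamma\tr K)+i\eta\tr P+i\mbf{r}\cdot\mbf{y}-\frac12\delta\eta^{2}|\mbf{r}|^{2}\right\}}{\det(1+X'+iX'')}.
\end{align*}

Let $\varrho^{2}=\|P\|_{2}^{2}+|\mbf{r}|^{2}$. For $\varrho\leq\ell$, Lemma \ref{lem:forms} gives, up to errors $O(N^{-c})$,
\begin{align*}
    \tr(X'+iX'')&=2x_{0}\tr S+i\eta\tr P+2\beta\sum_{j}(2+ir_{j})-\Re(\gamma\tr K),\\
    \tr(X'+iX'')^{2}&=4(1-\Im\gamma)\tr S^{2}-4i\Re\gamma\,\tr SP-\Im\gamma\,\tr P^{2}+\beta\sum_{j}(2+ir_{j})^{2}.
\end{align*}
Therefore, by \eqref{eq:det},
\begin{align}
    \mc{I}(P,\mbf{r})=\exp\Big\{-\Im\gamma\,\tr\big(2S^{2}+\tfrac12P^{2}\big)-2i\Re\gamma\,\tr SP-\frac{\tau}{2}|\mbf{r}|^{2}+i\mbf{r}\cdot\mbf{y}+O(N^{-c})\Big\}.\label{eq:central}
\end{align}
In particular, $\mc{I}(0,0)\leq C$.

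For $\varrho>\ell$, let $b_{i}$ be the eigenvalues of $(1+X')^{-1/2}X''(1+X')^{-1/2}$. By Lemma \ref{lem:forms}, \eqref{H1} and \eqref{H2},
\begin{align*}
    \max_{i}b_{i}^{2}\leq u:=\varrho^{2}/\ell^{2},\qquad\sum_{i}b_{i}^{2}+\delta\eta^{2}|\mbf{r}|^{2}\geq c\varrho^{2}.
\end{align*}
Concavity gives $\log(1+b_{i}^{2})\geq b_{i}^{2}u^{-1}\log(1+u)$, and $u^{-1}\log(1+u)\leq1$. Hence
\begin{align}
    |\mc{I}(P,\mbf{r})|=\mc{I}(0,0)\,e^{-\frac12\delta\eta^{2}|\mbf{r}|^{2}}\prod_{i}(1+b_{i}^{2})^{-1/2}\leq C\big(1+\varrho^{2}/\ell^{2}\big)^{-c\ell^{2}}.\label{eq:decay}
\end{align}
The integral of this bound over $\varrho>\ell$ and $\|S\|_{2}\leq\ell$ is $O(e^{-c\ell^{2}})$.

It remains to integrate \eqref{eq:central}. At a cost $O(N^{-c})$ we may drop its error term and extend the integral to all $S,P,\mbf{r}$. Each $r_{j}$ contributes $2\pi\phi_{\tau}(y_{j})$. In orthonormal coordinates, the integral over $(S,P)$ is a product of $k^{2}$ copies of
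\begin{align*}
    \int_{\mbb{R}^{2}}e^{-\Im\gamma\,(2s^{2}+p^{2}/2)-2i\Re\gamma\,sp}\,ds\,dp=\frac{\pi}{|\gamma|}.
\end{align*}
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:wigner}
Take $t=N^{-1/4}$. We first prove the result for Gauss-divisible Wigner matrices. At this scale, regularity can be checked by conditioning on $W_{1}$, so the multi-resolvent law of \cite{CES} used in \cite{Osman} is not needed.

\begin{lemma}\label{lem:wigner}
Let $W_{1},W_{2}$ be independent Wigner matrices whose atom density, which may depend on $N$, is bounded by $Ce^{-cx^{2}}$ and has mean zero and variance $v\to1$. Let $E$ and $\tau_{N}$ be as in Theorem \ref{thm2}. Then \eqref{eq:thm2} holds for the eigenvalues of $M_{t}$.
\end{lemma}
\begin{proof}
The sum in \eqref{eq:thm2} is $O(N^{k})$, so events of probability $O(N^{-k-1})$ may be discarded. Outside such an event, the local semicircle law and eigenvalue rigidity \cite{EYY} give $\|W_{1}\|,\|W_{2}\|\leq3$ and $m_{N}(z)=m_{sc}(z)+o(1)$, uniformly for $|\Re z|\leq3$ and $N^{-1/2}\leq\Im z\leq1$. Here $m_{sc}$ is the Stieltjes transform of $\rho_{sc}$.

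As in Lemma \ref{lem:regular}, $\lambda=\lambda_{E,t}$ then exists and satisfies \eqref{eq:box}. Moreover,
\begin{align*}
    \eta_{E,t}/t=\Im m_{N}(\lambda)=\pi\rho_{sc}(E)+o(1),\qquad tm_{N}'(\lambda)=o(1),\qquad\Tr{|\mc{G}_{\lambda}|}\leq C\log N.
\end{align*}
The second relation follows from Cauchy's estimate and the third from \eqref{eq:dyadic}. Rescale by \eqref{eq:scaling} with $b=0$. Then \eqref{H0} and \eqref{H1} hold, and $\|D\|\leq C\sqrt{\tau_{N}}/t\leq CN^{-1/4}$.

Now condition on $W_{1}$. In the standard orthonormal basis of Hermitian matrices, the coordinate vector $\mbf{x}$ of $\sqrt{N}W_{2}$ has independent, centred, uniformly subgaussian entries. The Hoeffding and Hanson--Wright inequalities \cite{RV} state that, for a fixed vector $\mbf{a}$ and a fixed matrix $\mc{A}$,
\begin{align*}
    |\mbf{a}\cdot\mbf{x}|\leq\ell|\mbf{a}|,\qquad|\mbf{x}^{T}\mc{A}\mbf{x}-v\tr\mc{A}|\leq\ell\|\mc{A}\|_{2},
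\end{align*}
with probability $1-O(e^{-c\ell})$. For Hermitian $Y$, the map $X\mapsto YXY$ has trace $(\tr Y)^{2}$ and Hilbert--Schmidt norm $\tr Y^{2}$. With the same probability, therefore,
\begin{align*}
    |\tr YW_{2}|\leq\ell\|Y\|,\qquad\Tr{(YW_{2})^{2}}=v\Tr{Y}^{2}+O(\ell\|Y\|^{2}/N).
\end{align*}
Apply the first bound to the real and imaginary parts of $\mc{G}_{\lambda}$ and $\mc{G}_{\lambda}^{2}$, and the second to $|\mc{G}_{\lambda}|$. This yields the rest of \eqref{H3}. The second bound with $Y=\Im\mc{G}_{\lambda}$ gives
\begin{align*}
    \tau=N\tau_{N}(\pi\rho_{sc}(E))^{2}+o(1)=\tau_{E}+o(1),
\end{align*}
so \eqref{H2} holds too. Thus \eqref{eq:unscaled} holds conditionally on $(W_{1},W_{2})$, with deterministic error bounds. Integrating it against $f$ and using $\eta_{E,t}/t\to\pi\rho_{sc}(E)$ proves the lemma.
\end{proof}

As in \cite{Osman}, the Gaussian component is removed by the reverse heat flow of Erd\H{o}s, P\'ech\'e, Ram\'irez, Schlein and Yau \cite{EPRSY}. An $L^{1}$ version is enough. Let $n=4k+9$ and
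\begin{align*}
    p_{s}=\sum_{m=0}^{n-1}\frac{(-s/2)^{m}}{m!}p^{(2m)},\qquad\text{so that}\qquad\partial_{s}(\phi_{s}*p_{s})=\frac{(-s/2)^{n-1}}{2(n-1)!}\,\phi_{s}*p^{(2n)}.
\end{align*}
By \eqref{eq:smooth}, $|p^{(j)}|\leq C(1+x^{2})^{C}p\leq Ce^{-cx^{2}}$ for $j\leq2n$. Hence $\|\phi_{t}*p_{t}-p\|_{L^{1}}\leq Ct^{n}$.

The function $p_{t}$ has integral one, first moment zero and second moment $1-t$. It satisfies $|p_{t}|\leq Ce^{-cx^{2}}$ and is non-negative for $|x|\leq t^{-c}$. Take its positive part, normalise it, and translate it to have mean zero. The mass removed and the translation are smaller than any power of $t$. The resulting density $\widetilde{p}$ therefore meets the hypotheses of Lemma \ref{lem:wigner} and still satisfies $\|\phi_{t}*\widetilde{p}-p\|_{L^{1}}\leq Ct^{n}$.

Form $M_{t}$ as in \eqref{eq:Mt} from independent Wigner matrices with atom density $\widetilde{p}$. This is the matrix of Theorem \ref{thm2} with $p$ replaced by $\phi_{t}*\widetilde{p}$. Each of the two matrices is built from $2N^{2}$ independent atoms, so their laws differ by at most $CN^{2}t^{n}$ in total variation. The corresponding expectations in \eqref{eq:thm2} thus differ by $O(N^{k+2}t^{n})=O(N^{-1/4})$, and Theorem \ref{thm2} follows from Lemma \ref{lem:wigner}.\qed

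\end{document}
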